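\documentclass[reqno,12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hg}{\gamma^{(2)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Complex Euler integrals by dominated convergence]
{Complex limits of hyperbolic Euler integrals\\ by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
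Belousov, Sarkissian and Spiridonov proved that the hyperbolic beta integral and the hyperbolic conical function turn into two-dimensional Euler integrals as $\omega_1/\omega_2 \to -1$. We give a short proof of both theorems in their full range of parameters. The contour integral is rewritten exactly as an integral over a cylinder, where a single elementary bound provides an integrable majorant. The same argument applies to Ruijsenaars' hypergeometric function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An exponential substitution brings Euler's beta integral to the form
\begin{align} \label{Euler}
	\int_{\R} \frac{e^{2\pi \ii v x}}{(2\ch \pi x)^{2g}} \, dx = \frac{\Gamma(g + \ii v) \, \Gamma(g - \ii v)}{2\pi \, \Gamma(2g)}, \qquad \Re g > |\Im v|.
\end{align}
In its hyperbolic analogue the power of $\ch \pi x$ is replaced by a product of two hyperbolic gamma functions~\cite{R2}. In its complex analogue the line is replaced by a cylinder, or equivalently by the complex plane~\cite{GGR}.

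Limits between different types of hypergeometric integrals were studied in~\cite{BRS, Ra, SS}. Belousov, Sarkissian and Spiridonov~\cite[Theorems 1, 2]{BSS3} proved that the hyperbolic beta integral and conical function converge to their complex analogues. Infinitely many poles pinch the contour in this limit. Their proof truncates the contour, interchanges two limits, and compares the truncated integral with a Riemann sum of an improper integral. The comparison needs a uniform rate of convergence for ratios of gamma functions, and the terms close to the singular points need separate estimates. They also point out two indirect derivations. One uses the evaluations of both beta integrals together with the asymptotics from~\cite{SS}, and the other uses dual Mellin--Barnes representations of both conical functions~\cite{BSS2}.

The aim of this paper is to prove both theorems directly by dominated convergence. Two observations make this possible. First, the contour integral is \emph{equal} to an integral over a fixed cylinder, so no truncation or rate of convergence is required. Second, the modulus of the kernel with complex coupling is a geometric mean of two kernels with \emph{real} coupling. Such a kernel is even, and its logarithmic series converges on a whole half of the contour, endpoint included, so no part of the contour is exceptional. The only facts about the hyperbolic gamma function that the proof takes from the literature are its product formula and its reflection and conjugation rules.

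Several ingredients are borrowed. The pointwise limit of the kernel was found in~\cite[Section 3]{BSS1} and goes back to the $q \to 1$ limit of the $q$-binomial series~\cite{K}; we reprove it below. The splitting of the contour into unit segments and the use of the classical series for $\ln (y;q)_\infty$ are taken from~\cite{BSS3}. Bounds similar in shape to ours are obtained there, at the end of a longer argument, as Corollaries 2 and 3. The kernel with real coupling is, up to normalization, the Faddeev--Volkov Boltzmann weight, whose positivity is well known~\cite{BMS}. For the limit leading to~\eqref{Euler}, where the domain of integration does not change, dominated convergence is used in~\cite[Section 3.1]{BCDK}.

Section~\ref{sec:kernels} introduces the complex and hyperbolic kernels. The beta integral is treated in Section~\ref{sec:beta} and the conical function in Section~\ref{sec:con}. In Section~\ref{sec:hyp} we prove the corresponding limit for Ruijsenaars' hypergeometric function, which is only outlined in~\cite{BSS3}. Section~\ref{sec:further} lists some remaining questions. The two Appendices establish the pointwise limit and the uniform bound for the kernel.

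\section{Properties of the kernels} \label{sec:kernels}

\subsection{Complex rational case}

Write $\zeta = \alpha + \ii\beta$ with $\alpha, \beta \in \R$, and put
\begin{align}
	S = \{ \zeta : |\beta| \leq 1/2 \}, \qquad d^2\zeta = d\alpha \, d\beta, \qquad \| \zeta \| = \dist(\zeta, \ii\Z).
\end{align}
We identify the strip $S$ with the cylinder $\mathbb{C}/\ii\Z$, on which $\|\zeta - \zeta'\|$ is the distance. For $m \in \Z$ and $u \in \mathbb{C}$ the complex kernel is
\begin{align} \label{V}
	V_{m,u}(\zeta) = (2\sh \pi\zeta)^{-m - \ii u} \, (2\sh \pi\bar\zeta)^{m - \ii u} := |2\sh \pi\zeta|^{-2\ii u} \, e^{-2\ii m \arg \sh \pi\zeta}.
\end{align}
It is even and has period $\ii$.

For $\Im u \in (-1, 0)$ fix numbers $0 < b_- < -\Im u < b_+ < 1$ and set
\begin{align} \label{M}
	M_u(\zeta) = |\sh \pi\zeta|^{-2b_-} + |\sh \pi\zeta|^{-2b_+}.
\end{align}
On the cylinder this function is singular only at $\zeta = 0$, where it is $O(|\zeta|^{-2b_+})$, and it decays exponentially as $|\alpha| \to \infty$. Hence it is integrable, and it is bounded outside any neighbourhood of $0$.

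\subsection{Hyperbolic case}

Throughout the paper
\begin{align} \label{periods}
	\omega_1 = \ii + \delta, \qquad \omega_2 = -\ii + \delta, \qquad r = \sqrt{\omega_1\omega_2} = \sqrt{1 + \delta^2}, \qquad 0 < \delta \leq 1,
\end{align}
and $f(a \pm b)$ stands for $f(a + b) f(a - b)$. Let $(y;q)_\infty = \prod_{j \geq 0} (1 - yq^j)$ and
\begin{align}
	\kappa = -\frac{2\pi\ii}{\omega_2} = \frac{2\pi(1 - \ii\delta)}{r^2}, \qquad \bar\kappa = \frac{2\pi\ii}{\omega_1}, \qquad q = e^{2\pi\ii \omega_1/\omega_2} = e^{-2\kappa\delta}.
\end{align}
For these periods the hyperbolic gamma function~\cite{R, Sh}, normalized as in~\cite{BSS3}, is given by
\begin{align} \label{gamma}
	\hg(\delta + y) = \exp\biggl( -\frac{\pi\ii}{2r^2} \Bigl( y^2 - \frac{\omega_1^2 + \omega_2^2}{12} \Bigr) \biggr) \, \frac{(e^{-\bar\kappa(\delta - y)}; \bar q)_\infty}{(e^{-\kappa(\delta + y)}; q)_\infty}.
\end{align}
It is meromorphic in $y$, with no zeros or poles for $|\Re y| < \delta$, and obeys the reflection and conjugation rules~\cite[Section III.A]{R}
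\begin{align} \label{rules}
	\hg(\delta + y) \, \hg(\delta - y) = 1, \qquad \overline{\hg(z)} = \hg(\bar z).
\end{align}

For $t \in \R$ and a coupling $g$ with $|\Re g| < \delta$ define the hyperbolic kernel
\begin{align} \label{W}
	W_g(t) = \hg(\delta - g \pm \ii r^2 t) = \frac{\hg(\delta + \ii r^2 t - g)}{\hg(\delta + \ii r^2 t + g)}.
\end{align}
It is even in $t$. For real $h$ we have
\begin{align} \label{regroup}
	W_{g + \ii r^2 h}(t) \, W_{g - \ii r^2 h}(t) = W_g(t + h) \, W_g(t - h),
\end{align}
because both sides consist of the same four gamma functions. Since $\overline{W_g(t)} = W_{\bar g}(t)$, this gives in particular
\begin{align} \label{modulus}
	|W_g(t)|^2 = W_{\Re g}(t + h) \, W_{\Re g}(t - h), \qquad h = \frac{\Im g}{r^2}.
\end{align}

We also need a series for the kernel. Insert~\eqref{gamma} into the ratio~\eqref{W} and use $\ii r^2 \kappa = 2\pi\omega_1$ to get
\begin{align}
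	W_g(t) = e^{-2\pi g t} \, \frac{(w e^{-\kappa(\delta + g)}; q)_\infty}{(w e^{-\kappa(\delta - g)}; q)_\infty} \, \frac{(\bar w e^{-\bar\kappa(\delta + g)}; \bar q)_\infty}{(\bar w e^{-\bar\kappa(\delta - g)}; \bar q)_\infty}, \qquad w = e^{-2\pi\omega_1 t}.
\end{align}
The arguments of the four products have modulus at most
\begin{align*}
	\exp\Bigl( -2\pi\delta t - \frac{2\pi}{r^2} \bigl( \delta - |\Re g| - \delta \, |\Im g| \bigr) \Bigr),
\end{align*}
which is less than $1$ when $t \geq |\Im g|$. So the expansion $\ln (y;q)_\infty = -\sum_{n \geq 1} y^n / (n(1 - q^n))$, valid for $|y| < 1$, yields
\begin{align} \label{series}
	W_g(t) = \exp\Biggl( -2\pi g t + \sum_{n = 1}^\infty \frac{w^n}{n} \, \frac{\sh n\kappa g}{\sh n\kappa\delta} + \sum_{n = 1}^\infty \frac{\bar w^n}{n} \, \frac{\sh n\bar\kappa g}{\sh n\bar\kappa\delta} \Biggr), \qquad t \geq |\Im g|.
\end{align}

\section{From the hyperbolic beta integral to the complex one} \label{sec:beta}

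\subsection{Complex limits of the kernel and of the integral}

The map $t \mapsto \omega_1 t = \delta t + \ii t$ winds the real line around the cylinder as a helix of pitch $\delta$. The following proposition compares the hyperbolic kernel at a point of the helix with the complex kernel at a nearby point of the cylinder. Its two parts are derived from~\eqref{modulus} and~\eqref{series} in Appendices~\ref{app:limit} and~\ref{app:bound}.

\begin{proposition} \label{prop}
	Let $g = g(\delta) = \ii(m + u\delta) + O(\delta^2)$ with $m \in \Z$ and $\Im u \in (-1, 0)$. Put $b = \Re g/\delta$, so that $b \to -\Im u$ as $\delta \to 0^+$.
	\begin{itemize}
		\item[\it (i)] If $\zeta$ is fixed, $\Re\zeta \neq 0$, and $t = t(\delta) \in \R$ satisfies $\|\omega_1 t - \zeta\| \to 0$, then
		\begin{align} \label{limit}
			\lim_{\delta \to 0^+} W_g(t) = V_{m,u}(\zeta).
		\end{align}
		\item[\it (ii)] For every $L > 0$ there are $C, \delta_0 > 0$ such that
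		\begin{align} \label{bound}
			|W_g(t)| \leq C \, |\sh \pi\zeta|^{-2b} \leq C M_u(\zeta)
		\end{align}
		for all $\delta \leq \delta_0$, $t \in \R$ and $\zeta \in \mathbb{C} \setminus \ii\Z$ with $\|\omega_1 t - \zeta\| \leq L\delta$.
	\end{itemize}
\end{proposition}

The condition $\|\omega_1 t - \zeta\| \to 0$ says that $\delta t \to \alpha$ and $e^{2\pi\ii t} \to e^{2\pi\ii\beta}$. Therefore it also implies
\begin{align} \label{wave}
	e^{-2\pi\lambda t} \to e^{-2\pi\ii(\alpha v + \beta k)} \qquad \text{for} \quad \lambda = \ii(k + v\delta) + O(\delta^2), \quad k \in \Z, \quad v \in \mathbb{C}.
\end{align}

The integrand of the hyperbolic beta integral is
\begin{align}
	\mathcal{I}(z) = e^{\frac{2\pi\ii}{\omega_1\omega_2} \lambda z} \, \hg\biggl( \pm z + \frac{\omega_1 + \omega_2}{2} - g \biggr).
\end{align}

\begin{theorem} \label{thm:beta}
	Let the periods be given by~\eqref{periods}, and let
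	\begin{align} \label{param}
		\begin{aligned}
			& g = \ii\sqrt{\omega_1\omega_2} \, (m + u\delta), && \qquad m \in \Z, && \quad \Im u \in (-1, 0), \\[4pt]
			& \lambda = \ii\sqrt{\omega_1\omega_2} \, (k + v\delta), && \qquad k \in \Z, && \quad v \in \R.
		\end{aligned}
	\end{align}
	Then
	\begin{align} \label{beta-lim}
		\lim_{\delta \to 0^+} \delta \int_{\ii\R} \mathcal{I}(z) \, \frac{dz}{\ii\sqrt{\omega_1\omega_2}} = \int_S e^{-2\pi\ii(\alpha v + \beta k)} \, V_{m,u}(\zeta) \, d^2\zeta.
	\end{align}
\end{theorem}

This is~\cite[Theorem 1]{BSS3}, without the restriction $1/\delta \in \Z$ made there. In the variable $1/(1 - e^{2\pi\zeta})$ the right-hand side is a constant multiple of the beta integral over the complex plane, see~\cite[Section 3.1]{BSS3}.

\subsection{Passing to the cylinder}

To a point $\zeta = \alpha + \ii\beta \in S$ assign the real number
\begin{align} \label{t}
	t_\zeta = \lfloor \alpha/\delta \rfloor + \beta.
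\end{align}
For each $N \in \Z$ the equality $\lfloor \alpha/\delta \rfloor = N$ holds on an interval of length $\delta$. Reading a sum as the integral of a step function, we obtain
\begin{align}
	\delta \int_\R F(t) \, dt = \delta \sum_{N \in \Z} \int_{-\frac12}^{\frac12} F(N + \beta) \, d\beta = \int_S F(t_\zeta) \, d^2\zeta.
\end{align}
This holds for every measurable $F \geq 0$, and hence for complex $F$ as soon as either side converges absolutely. With $z = \ii r^2 t$ it becomes
\begin{align} \label{fold}
	\delta \int_{\ii\R} f(z) \, \frac{dz}{\ii\sqrt{\omega_1\omega_2}} = r \int_S f(\ii r^2 t_\zeta) \, d^2\zeta.
\end{align}
Moreover, $t_\zeta - \beta$ is an integer, so that
\begin{align} \label{close}
	\|\omega_1 t_\zeta - \zeta\| = |\delta t_\zeta - \alpha| \leq 2\delta \qquad \text{for all } \zeta \in S.
\end{align}

\subsection{Taking the limit}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
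	Apply~\eqref{fold} to $f = \mathcal{I}$. The integrand on the cylinder is
	\begin{align}
		\mathcal{I}(\ii r^2 t_\zeta) = e^{-2\pi\lambda t_\zeta} \, W_g(t_\zeta).
	\end{align}
	Since $r = 1 + O(\delta^2)$ and~\eqref{close} holds, we may use~\eqref{limit}--\eqref{wave}. By~\eqref{limit} and~\eqref{wave}, this function tends to $e^{-2\pi\ii(\alpha v + \beta k)} V_{m,u}(\zeta)$ whenever $\alpha \neq 0$. The number $\lambda$ is purely imaginary, so by~\eqref{bound} its modulus is at most $C M_u(\zeta)$ for small $\delta$. As $M_u$ is integrable, dominated convergence gives~\eqref{beta-lim}.
\end{proof}

\section{From the hyperbolic conical function to the complex one} \label{sec:con}

\subsection{Conical integrals}

Up to an explicit prefactor, Ruijsenaars' conical function~\cite{R2} is the integral over $\ii\R$ of
\begin{align}
	\mathcal{I}_c(z) = \mathcal{I}(z) \, \hg\biggl( \pm (z - x) + \frac{\omega_1 + \omega_2}{2} - g \biggr).
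\end{align}
The new variable $x$ is tied to a point $\xi = \rho + \ii\sigma$, where $\rho \in \R$ and $\sigma \in [-\frac12, \frac12]$, by
\begin{align} \label{x}
	x = \ii\sqrt{\omega_1\omega_2} \, (K + \sigma), \qquad K = \lfloor \rho/\delta \rfloor.
\end{align}

\begin{theorem} \label{thm:con}
	Assume~\eqref{periods}, \eqref{param} and~\eqref{x} with $\xi \neq 0$. Then
	\begin{align} \label{con-lim}
		\lim_{\delta \to 0^+} \delta \int_{\ii\R} \mathcal{I}_c(z) \, \frac{dz}{\ii\sqrt{\omega_1\omega_2}} = \int_S e^{-2\pi\ii(\alpha v + \beta k)} \, V_{m,u}(\zeta) \, V_{m,u}(\zeta - \xi) \, d^2\zeta.
	\end{align}
\end{theorem}

The case $\rho \neq 0$, $1/\delta \in \Z$ is~\cite[Theorem 2]{BSS3}. The right-hand side is the Euler integral for the complex conical function.

\subsection{Taking the limit}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
	Write $x = \ii r^2\tau$. Since $K + \sigma = t_\xi = O(1/\delta)$ and $r = 1 + O(\delta^2)$, we have $\tau = t_\xi/r = t_\xi + O(\delta)$. Together with~\eqref{close} this gives
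	\begin{align} \label{tau}
		\|\omega_1\tau - \xi\| = O(\delta), \qquad \|\omega_1(t_\zeta - \tau) - (\zeta - \xi)\| = O(\delta)
	\end{align}
	uniformly in $\zeta \in S$. Thus Proposition~\ref{prop} applies to both kernels in
	\begin{align}
		\mathcal{I}_c(\ii r^2 t_\zeta) = e^{-2\pi\lambda t_\zeta} \, W_g(t_\zeta) \, W_g(t_\zeta - \tau).
	\end{align}
	For $\alpha \neq 0, \rho$ this function tends to the integrand on the right of~\eqref{con-lim}, and its modulus is at most $C M_u(\zeta) M_u(\zeta - \xi)$. The points $0$ and $\xi$ of the cylinder are distinct, and every $\zeta$ is at distance at least $\|\xi\|/2$ from one of them. Hence
	\begin{align} \label{MM}
		M_u(\zeta) \, M_u(\zeta - \xi) \leq C' \bigl( M_u(\zeta) + M_u(\zeta - \xi) \bigr),
	\end{align}
	which is integrable. The theorem now follows from~\eqref{fold} by dominated convergence.
\end{proof}

\begin{remark}
	The theorem remains true for any integers $K = K(\delta)$ with $\delta K \to \rho$. In that case~\eqref{tau} and~\eqref{MM} hold with $\delta K + \ii\sigma$ in place of $\xi$, with constants independent of small $\delta$. The right-hand side of~\eqref{MM} then converges almost everywhere, and its integral is the same for all $\delta$ and for the limit function. So the generalized dominated convergence theorem applies.
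\end{remark}

\section{From Ruijsenaars' hypergeometric function to the complex one} \label{sec:hyp}

This section is not needed for Theorems~\ref{thm:beta} and~\ref{thm:con}. Ruijsenaars' hypergeometric function~\cite{R3} has the integral representation~\cite[Theorem 4.21]{BRS}. For the parameters chosen in~\cite[Section 5]{BSS3} its integrand has the form
\begin{align}
	\mathcal{I}_h(z) = -4 \sin\frac{2\pi z}{\omega_1} \, \sin\frac{2\pi z}{\omega_2} \, \prod_{l = 1}^6 \hg(\pm z + \delta - p_l),
\end{align}
where
\begin{align}
	(p_1, \dots, p_6) = \Bigl( g_1, \; g_1, \; g_2 + \frac{\ii r}{2}, \; g_2 - \frac{\ii r}{2}, \; g_3 + x, \; g_3 - x \Bigr).
\end{align}
In the notation of that paper, $2g_1 = \delta + c_0 + c_1 - \hat c_0 - \lambda$, $2g_2 = \delta + c_2 + c_3 - \hat c_0 - \lambda$ and $2g_3 = \delta + \hat c_0 + \lambda$. The conditions imposed there imply that, with new constants $m_j, u_j$,
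\begin{align} \label{gj}
	g_j = \ii(m_j + u_j\delta) + O(\delta^2), \quad m_j \in \Z, \quad \Im u_j \in (-1, 0), \quad \Re(g_1 + g_2) = \delta.
\end{align}

\begin{theorem}
	Assume~\eqref{periods}, \eqref{gj} and~\eqref{x} with $\rho \neq 0$, and put $V_j = V_{m_j, u_j}$. Then
	\begin{align} \label{hyp-lim}
		\lim_{\delta \to 0^+} \delta \int_{\ii\R} \mathcal{I}_h(z) \, \frac{dz}{\ii\sqrt{\omega_1\omega_2}} = \int_S |2\sh 2\pi\zeta|^2 \, V_1(\zeta)^2 \, V_2\bigl( \zeta + \tfrac{\ii}{2} \bigr)^2 \, V_3(\zeta \pm \xi) \, d^2\zeta.
	\end{align}
\end{theorem}

\begin{proof}
	Put $t = t_\zeta$ and $x = \ii r^2\tau$. By~\eqref{regroup},
	\begin{align} \label{Ih}
		\mathcal{I}_h(\ii r^2 t) = |2\sh 2\pi\omega_1 t|^2 \, W_{g_1}(t)^2 \, W_{g_2}\bigl( t \pm \tfrac{1}{2r} \bigr) \, W_{g_3}(t \pm \tau).
	\end{align}
	Since $\omega_1/(2r) = \ii/2 + O(\delta)$, Proposition~\ref{prop}\textit{(i)} shows that this tends almost everywhere to the integrand on the right of~\eqref{hyp-lim}.

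	To find a majorant, let $b_j = \Re g_j/\delta$, so that $b_1 + b_2 = 1$. For $h = 1/(2r)$ and for $h = -1/(2r)$, Proposition~\ref{prop}\textit{(ii)} gives
	\begin{align}
		|W_{g_1}(t) \, W_{g_2}(t + h)| \leq C \, |\sh \pi\eta|^{-2b_1} \, |\ch \pi\eta|^{-2b_2},
	\end{align}
	where we may take either $\eta = \omega_1 t$ or $\eta = \zeta$. Take $\eta = \omega_1 t$ for one value of $h$. After multiplication by the first factor in~\eqref{Ih} this bound becomes a constant times
	\begin{align*}
		|\sh \pi\omega_1 t|^{2b_2} \, |\ch \pi\omega_1 t|^{2b_1} \leq e^{2\pi\delta|t|} \leq C e^{2\pi|\alpha|}.
	\end{align*}
	Taking $\eta = \zeta$ for the other value of $h$, we obtain almost everywhere
	\begin{align}
		|\mathcal{I}_h(\ii r^2 t)| \leq C \, \bigl( e^{-\pi|\alpha|} |\sh \pi\zeta| \bigr)^{-2b_1} \bigl( e^{-\pi|\alpha|} |\ch \pi\zeta| \bigr)^{-2b_2} M_{u_3}(\zeta \pm \xi).
	\end{align}
	Both brackets are at most $1$, so for small $\delta$ we may replace $b_1, b_2$ by a larger fixed number less than $1$. The first two factors are then locally integrable, and bounded away from the points $0$ and $\ii/2$ respectively. The four points $0, \ii/2, \xi, -\xi$ of the cylinder are distinct, so the majorant is integrable. We conclude by~\eqref{fold} and dominated convergence.
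\end{proof}

In the variable $-1/\sh^2\pi\zeta$ the right-hand side of~\eqref{hyp-lim} is, up to a prefactor, the Euler integral for the hypergeometric function of the complex field, see~\cite[Section 5]{BSS3}.

\section{Remaining questions} \label{sec:further}

Formula~\eqref{fold} can be applied to each variable of a multiple integral, and Proposition~\ref{prop} covers kernels that depend on a difference of two integration variables. For the Halln\"as--Ruijsenaars eigenfunctions~\cite{HR}, whose complex limit is proposed in~\cite[Section 6]{BSS3}, one would still have to bound the measure and check that the resulting majorant is integrable. We have not done this here.

The method relies on absolute convergence, so it does not reach the conditionally convergent integral that defines the complex gamma function. It also does not give an error estimate such as~\cite[Proposition 1]{BSS3}, which may be needed for corrections in $\delta$.

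\appendix

\section{Pointwise limit of the kernel} \label{app:limit}

Both appendices use the inequalities $\sh|\Re y| \leq |\sh y| \leq \ch \Re y$ and $|\ch y| \leq \ch \Re y$. Since $\delta \leq 1$, each of the numbers $s = n\kappa\delta$ and $s = n\bar\kappa\delta$ satisfies
\begin{align} \label{s}
	\pi n\delta \leq \Re s \leq |s| \leq 2\pi n\delta, \qquad |\sh s| \geq \sh \Re s \geq |s|/2.
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop}(i)]
	Both kernels are even, so we may assume $\alpha > 0$. Then $t \to +\infty$, formula~\eqref{series} holds for small $\delta$, and $w \to e^{-2\pi\zeta}$. Because $\kappa\omega_2 = -2\pi\ii$ and $\bar\kappa\omega_1 = 2\pi\ii$, the coefficients of both series in~\eqref{series} have the form $\sh(As)/\sh s$, with
	\begin{align*}
		s &= n\kappa\delta, & A &= (g + m\omega_2)/\delta \to m + \ii u && \text{in the first series}, \\
		s &= n\bar\kappa\delta, & A &= (g - m\omega_1)/\delta \to -m + \ii u && \text{in the second}.
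	\end{align*}
	For fixed $n$ they therefore tend to $m + \ii u$ and $-m + \ii u$. By~\eqref{s} and $|\sh y| \leq |y| e^{|y|}$, the $n$-th term of either series has modulus at most
	\begin{align}
		2|A| \, e^{-2\pi n\delta(t - |A|)} \leq C e^{-\pi n\alpha}
	\end{align}
	for small $\delta$, so we can pass to the limit term by term. Using~\eqref{wave} for the factor $e^{-2\pi g t}$, we get
	\begin{align}
		W_g(t) \to e^{-2\pi\ii(\alpha u + \beta m)} \, (1 - e^{-2\pi\zeta})^{-m - \ii u} \, (1 - e^{-2\pi\bar\zeta})^{m - \ii u}
	\end{align}
	with principal branches. This equals~\eqref{V}, since $2\sh \pi\zeta = e^{\pi\zeta}(1 - e^{-2\pi\zeta})$.
\end{proof}

\section{Uniform bound for the kernel} \label{app:bound}

\begin{proof}[Proof of Proposition~\ref{prop}(ii)]
	Take $\delta$ so small that $b \in [b_-, b_+]$. This already gives the second inequality in~\eqref{bound}. All constants below are independent of $\delta$, $n$, $t$ and $\zeta$.
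	\medskip

	\noindent \textit{Step 1: real coupling.} For $s = n\kappa\delta$ and $c = \pi(1 - b_+)$ we have
	\begin{align} \label{coef}
		\biggl| \frac{\sh bs}{\sh s} - b \, e^{-2\pi n\delta} \biggr| \leq C \, n\delta \, e^{-cn\delta}.
	\end{align}
	Indeed, if $n\delta \leq 1$, then $\sh bs - b \sh s = O(|s|^3)$, so by~\eqref{s} both terms on the left are $b + O(n\delta)$. If $n\delta \geq 1$, then both terms are $O(e^{-cn\delta})$, because the first has modulus at most $\ch(b \Re s)/\sh \Re s$.

	Now use~\eqref{series} with the real coupling $b\delta$. It is valid for all $t \geq 0$, and its two series are complex conjugate. Since $|w| \leq 1$, replacing the coefficients $\sh(bs)/\sh s$ by $b \, e^{-2\pi n\delta}$ changes each series by at most
	\begin{align}
		C\delta \sum_{n = 1}^\infty e^{-cn\delta} = \frac{C\delta}{e^{c\delta} - 1} \leq \frac{C}{c}.
	\end{align}
	The new series are those of a logarithm, so that
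	\begin{align*}
		\ln W_{b\delta}(t) & = -2\pi b\delta t - 2b \ln \bigl| 1 - e^{-2\pi(\delta + \omega_1 t)} \bigr| + O(1) \\
		& = -2b \ln \bigl| \sh \pi(\delta + \omega_1 t) \bigr| + O(1).
	\end{align*}
	As the kernel is even, we conclude that
	\begin{align} \label{real}
		0 < W_{b\delta}(t) \leq C \, \bigl| \sh \pi(\delta + \omega_1|t|) \bigr|^{-2b} \qquad \text{for all } t \in \R.
	\end{align}

	\noindent \textit{Step 2: from the helix to the cylinder.} Suppose that $\|\omega_1 t - \zeta\| \leq L\delta$, and put $\eta = \delta + \omega_1|t|$. On the cylinder, $\eta$ is within $(L + 1)\delta$ of $\zeta$ or of $-\zeta$. Hence $|\sh \pi\zeta| = |\sh \pi(\eta + \epsilon)|$ for some complex $\epsilon$ with $|\epsilon| \leq (L + 1)\delta$. Since $\Re\eta \geq \delta$, the addition formula gives
	\begin{align}
		\frac{|\sh \pi\zeta|}{|\sh \pi\eta|} = \bigl| \ch \pi\epsilon + \coth \pi\eta \, \sh \pi\epsilon \bigr| \leq \ch \pi|\epsilon| + \coth \pi\delta \, \sh \pi|\epsilon| \leq C.
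	\end{align}
	Together with~\eqref{real} this yields $W_{b\delta}(t) \leq C \, |\sh \pi\zeta|^{-2b}$, where $C$ depends on $L$.
	\medskip

	\noindent \textit{Step 3: complex coupling.} The shift in~\eqref{modulus} is $h = \Im g/r^2 = m + O(\delta)$, so $\|\omega_1 h\| = O(\delta)$. Therefore Step 2, with a larger $L$ and the same $\zeta$, applies to both $t + h$ and $t - h$, and
	\begin{equation*}
		|W_g(t)|^2 = W_{b\delta}(t + h) \, W_{b\delta}(t - h) \leq C^2 \, |\sh \pi\zeta|^{-4b}. \qedhere
	\end{equation*}
\end{proof}

\end{document}
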